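\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}

\begin{document}
\title{\textbf{Density and energy of magnetic vector fields\\ with isolated singularities}}
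\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A magnetic vector field on a smoothly bounded domain in $\R^3$ has unit length, no divergence and no normal component at the boundary. We prove that every such field of class $H^1$ is a strong limit of magnetic vector fields which are smooth outside finitely many points. Hence more complicated singular sets cannot lower the infimum of the exchange energy. We also find the exact cost of placing all singular points on the boundary: it is $8\pi$ times the length of a minimal connection.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification (2020).} Primary 49J45; Secondary 35F60, 46E35, 58C15.

\smallskip
\noindent\textbf{Keywords and phrases.} Micromagnetics, strong density, relaxed energy, Bloch points, Nash--Moser iteration.

\section{Introduction}

Let an ideally soft ferromagnet occupy a bounded domain $U\subset\R^3$. The energy of a magnetization $X:U\to\mathbb S^2$ is
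\begin{equation}\label{eq:energy}
E_w(X)=w^2\mc E(X)+\int_{\R^3}|H_d|^2\,dx,\qquad \mc E(X)=\int_U|DX|^2\,dx.
\end{equation}
Here the stray field $H_d$ is the square integrable gradient with $\ddiv(H_d+X\mathbf 1_U)=0$, and $w$ is the ratio of the exchange length to the size of the body. For a large body $w$ is small. In the limit the second term becomes a constraint, and one is left with minimizing the exchange energy $\mc E$ among solutions of
\begin{equation}\label{eq:magnetic}
|X|=1,\quad \ddiv X=0\quad\text{in }U,\qquad X\cdot\nu=0\quad\text{on }\p U,
\end{equation}
where $\nu$ is the outer normal. Following \cite{SZ}, we call these solutions \emph{magnetic vector fields}.

Arrott, Heinrich and Aharoni \cite{AHA} found a solution on a cylinder with only two singular points. Hubert and Sch\"afer \cite[p.~163]{HS} conjectured that solutions with finitely many singular points exist in general bodies, and that these points can be put on the surface. For smooth bodies both conjectures were recently proved by Sz\'ekelyhidi and Ziener \cite{SZ}. The physical interest of such solutions rests on a further expectation of Hubert and Sch\"afer, namely that they are energetically favoured over solutions with singular lines or infinitely many singular points. Their energetic optimality is left open in \cite[Remark 1.5]{SZ}. There is one question for each of the two conjectures.

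\begin{question}\label{q1}
Can an arbitrary magnetic vector field be replaced by one with finitely many singular points at arbitrarily small cost in energy?
\end{question}

\begin{question}\label{q2}
What does it cost to place all singular points on the surface?
\end{question}

For maps into $\mathbb S^2$ with no further constraint the answers are classical. Smooth maps are not dense in $H^1$ \cite{SU}, but maps with finitely many singular points are, by a theorem of Bethuel and Zheng \cite{BZ}; see also \cite{B91}. Bethuel \cite{B90} identified the closure of the smooth maps. Bethuel, Brezis and Coron \cite{BBC} expressed the cost of removing singularities through the minimal connections of Brezis, Coron and Lieb \cite{BCL}.

These proofs use local surgery, which \eqref{eq:magnetic} forbids. If a divergence-free unit field equals $\mathbf e_3$ on the boundary of a ball $B$, then
\begin{equation}\label{eq:rigid}
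\int_BX_3=\int_{\p B}x_3\,X\cdot\nu=|B|,\qquad\text{and so }X\equiv\mathbf e_3\text{ in }B.
\end{equation}
Density theorems under comparable differential constraints are known for planar divergence-free unit fields \cite{Ig} and for flat isometric immersions \cite{Pa}. They use the fact that solutions are ruled by straight lines. Solutions of \eqref{eq:magnetic} have no such structure. We answer both questions by using their flexibility instead.

\subsection{Setting and main results}

Throughout, $U\subset\R^3$ is a smoothly bounded domain. Let $\mc M^p$ be the set of magnetic vector fields in $W^{1,p}(U;\R^3)$, and let $\mc M=\mc M^2$. By \cite{SZ}, $\mc M$ is not empty. For a finite set $\Sigma\subset\overline U$ put $d_\Sigma=\min\{1,\dist(\cdot,\Sigma)\}$. We write $\mc R$ for the set of magnetic vector fields such that, for some finite $\Sigma$,
\begin{equation}\label{eq:R}
X\in C^\infty(\overline U\setminus\Sigma;\R^3),\qquad |D^kX|\le C_k\,d_\Sigma^{-k}\quad\text{for all }k.
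\end{equation}
The subset for which one can take $\Sigma\subset\p U$ is denoted by $\mc R_\p$. Note that $\mc R\subset\mc M^p$ for $p<3$.

\begin{theorem}\label{thm:density}
For $6/5<p<3$, and in particular for $p=2$, the set $\mc R$ is dense in $\mc M^p$ in the norm of $W^{1,p}$. For $3\le p<\infty$ the same holds for $\mc M^p\cap C^\infty(\overline U;\R^3)$.
\end{theorem}

To answer Question \ref{q2}, recall from \cite{BCL,BBC} the Jacobian field and the length of a minimal connection,
\begin{gather*}
\mc J(X)=\big(X\cdot\p_2X\times\p_3X,\ X\cdot\p_3X\times\p_1X,\ X\cdot\p_1X\times\p_2X\big),\\
L(X)=\frac1{4\pi}\sup\Big\{\int_U\mc J(X)\cdot\nabla\zeta:\ \zeta\in C_c^\infty(U),\ |\nabla\zeta|\le1\Big\}.
\end{gather*}
One has $2|\mc J(X)|\le|DX|^2$. If $X\in\mc R$, then $\ddiv\mc J(X)=4\pi\sum_{P\in\Sigma\cap U}\deg(X,P)\delta_P$ in $U$.

\begin{theorem}\label{thm:relax}
For every $X\in\mc M$,
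\[
\min\Big\{\liminf_{j\to\infty}\mc E(X_j):\ X_j\in\mc R_\p,\ X_j\rightharpoonup X\text{ in }H^1\Big\}=\mc E(X)+8\pi L(X).
\]
In particular $\mc R_\p$ is sequentially weakly dense in $\mc M$, and its strong closure consists of the fields with $\ddiv\mc J(X)=0$ in $U$.
\end{theorem}

The constant $8\pi$ is the same as for unconstrained maps. The two theorems have the following consequence for ground states.

\begin{corollary}\label{cor:ground}
With $E_w$ minimized over $H^1(U;\mathbb S^2)$, we have
\[
\lim_{w\to0}w^{-2}\min E_w=\min_{\mc M}\mc E=\inf_{\mc R}\mc E,
\qquad
\inf_{\mc R_\p}\mc E=\min_{\mc M}(\mc E+8\pi L)\le2\min_{\mc M}\mc E .
\]
The $H^1$ distance from the minimizers of $E_w$ to $\mc R$ tends to zero as $w\to0$.
\end{corollary}

\begin{remark}
The very singular solutions that Hubert and Sch\"afer regarded as hypothetical do exist. For a ball $B\subset U$, the set of $X\in\mc M$ with $\ddiv\mc J(X)=0$ in $B$ is closed, and it contains the fields continuous in $B$. It is nowhere dense, by Theorem \ref{thm:density} and Lemma \ref{lem:dipole} applied to short segments. So a Baire generic element of $\mc M$ is continuous on no open set.
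\end{remark}

\begin{remark}
We do not prove that the infimum over $\mc R$ is attained. This is a regularity problem for minimizers, and it remains open.
\end{remark}

\subsection{Overview of the proof}

\subsubsection*{The unconstrained construction}
For maps into $\mathbb S^2$ one can mollify and then project radially from a generic point near the origin, as in \cite{HKL}. The projection destroys the divergence constraint, so we need a substitute for it.

\subsubsection*{Our construction}
\textbf{Correction.} The substitute is Proposition \ref{prop:correct}. Let $V$ be divergence-free and tangent, with $\rho^2=1-|V|^2>0$, and suppose that $V$ is nearly affine and $\rho$ varies slowly at a scale $\sigma(x)$. We find an exact solution $X$ with
\begin{equation}\label{eq:cost}
|D(X-V)|\le C\rho/\sigma .
\end{equation}
As in \cite{Na,SZ}, we add oscillations and remove the remaining error by a Nash--Moser iteration. The differential right inverse built from derivatives of the helicity comes from \cite[Lemma 5.2]{SZ}, in the spirit of \cite{Gr}, and the removal of zeros follows \cite[Lemma 3.7]{SZ}. The frequencies in \cite{SZ} grow by a large power at each step, which gives no useful bound on the energy. To reach \eqref{eq:cost} we superpose nonresonant waves of comparable frequencies, and we make all estimates uniform as $\rho\to0$ and up to the boundary.

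\textbf{Density.} Mollifying $X$ at scale $\eps$ gives $\rho\approx\eps|DX|$. With $\sigma=\eps$ the cost \eqref{eq:cost} is bounded but not small. However, $\rho^2$ is essentially a variance, and the variance of a linear map is constant. Near almost every point we may therefore take $\sigma=R\eps$ with $R$ as large as we like.

\textbf{Relaxation.} Singularities are cancelled by dipoles, as in \cite{BCL,B90}. The Belavin--Polyakov profile \cite{BP} of Bloch type has energy $8\pi$ and is divergence-free. It can only be inserted where the field is parallel to the dipole, with an orientation dictated by the degree. We show that the field can be turned into this position at vanishing cost.

Section \ref{sec:prelim} fixes notation and Section \ref{sec:short} constructs the mollification. Sections \ref{sec:pert} and \ref{sec:NM} prove \eqref{eq:cost}. The theorems are proved in Sections \ref{sec:density} and \ref{sec:relax}.

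\section{Preliminaries}\label{sec:prelim}

Fix $t\in C^\infty(\R^3)$ with $U=\{t>0\}$, and $t_0>0$ such that $\{|t|<4t_0\}$ is a tubular neighborhood of $\p U$ on which $t$ is the signed distance. There we put $n=\nabla t$. Let $\chi_0$ be a cutoff function of $t$, equal to $1$ for $|t|\le2t_0$ and to $0$ for $|t|\ge3t_0$. All cutoffs are smooth with values in $[0,1]$. A field is \emph{tangent} if its normal component vanishes on $\p U$, and \emph{solenoidal} if it is also divergence-free. The curl of a field vanishing on $\p U$ is solenoidal. Finite sets are removable for bounded solenoidal fields.

A \emph{weight} is a Lipschitz function $\sigma\ge0$ on $\overline U$ with a finite zero set $\Sigma$. Unless stated otherwise, functions and fields in this section and in Sections \ref{sec:pert} and \ref{sec:NM} are smooth on $N=\overline U\setminus\Sigma$. We write
\[
\|u\|_k=\max_{j\le k}\sup_N\sigma^j|D^ju|,\qquad
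u=O_\sigma(g)\iff\sigma^j|D^ju|\le C_j\,g\ \text{ for all }j\ge0.
\]
For a field $V$ and a function $0<\rho\le1$ set
\[
[V,\rho]_k=\sup_N\frac1\rho\Big(\sigma^2|DV|^2+\sum_{j=2}^k\sigma^j|D^jV|+\sum_{j=1}^k\sigma^j|D^j\rho|\Big).
\]
The following proposition is proved in Section \ref{sec:NM}.

\begin{proposition}[Correction]\label{prop:correct}
There is $k_0=k_0(U)\ge2$ with the following property. Let $\sigma$ be a weight, let $V$ be solenoidal with $|V|<1$, and put $\rho=\sqrt{1-|V|^2}$. Let $Z$ be a tangent field with
\begin{equation}\label{eq:Z}
|Z|\ge\tfrac1{16},\qquad|Z-V|\le\tfrac18,\qquad Z=V\ \text{ where }|V|\ge\tfrac14 .
\end{equation}
Suppose that $\|\sigma\|_{W^{1,\infty}}+[V,\rho]_k+\|Z\|_k\le M_k<\infty$ for all $k$. Then there is a solenoidal $X$ with $|X|=1$ and $\|X\|_k<\infty$ for all $k$, such that
\[
|X-V|+\sigma|D(X-V)|\le C\rho\quad\text{on }N.
\]
The constant $C$ depends only on $U$ and $M_{k_0}$.
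\end{proposition}

If $|V|\ge1/16$ one can take $Z=V$. If $\sigma\ge c\,d_\Sigma$ for some $c>0$, then $X\in\mc R$.

It is essential that $C$ involves a fixed number of derivatives. Given bounds $M_k$ in the hypotheses of a statement, we call a constant \emph{controlled} if it depends only on $U$ and on finitely many $M_k$, whose number is determined by $U$ and by the order of the derivative being estimated.

A weight is \emph{regular} if it is smooth on $N$, $\sigma\le1$, $|D\sigma|\le1$ and $|D^k\sigma|\le C_k\sigma^{1-k}$, with fixed constants $C_k=C_k(U)$. By Whitney's regularization, for every weight $\sigma$ there is a regular weight between $\sigma/C$ and $\sigma$, where $C$ depends on $U$ and $\|\sigma\|_{W^{1,\infty}}$. Replacing $\sigma$ by $\kappa\sigma$ with $0<\kappa\le1$ preserves regularity and multiplies $[V,\rho]_k$ by at most $\kappa$.

Let $\sigma$ be regular, and fix a small $r_0=r_0(U)$, as required in Lemma \ref{lem:step}. We use a Whitney cover of $N$, compare \cite[Lemma 2.1]{SZ}. It consists of balls $B_i=B(x_i,r_0\sigma(x_i))$ with $x_i\in N$, functions $\chi_i=O_\sigma(1)$ supported in $B_i$ with $\sum\chi_i^2=1$, and colors $q(i)\in\{1,\dots,Q\}$ such that distinct intersecting balls have different colors. There are also linear smoothing operators $S_\theta$, $\theta\ge1$, with
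\begin{equation}\label{eq:smooth}
\|S_\theta u\|_{k+l}\le C_{k,l}\theta^l\|u\|_k,\qquad\|u-S_\theta u\|_k\le C_{k,l}\theta^{-l}\|u\|_{k+l}\qquad(k,l\ge0).
\end{equation}
To obtain them, rescale $B_i$ to unit size, extend $\chi_i^2u$ across $\p U$ by Seeley's operator, convolve at scale $1/\theta$ with a Schwartz kernel whose Fourier transform is $1$ near the origin, cut off and sum. The number $Q$ and all these constants depend only on $U$.

For a field $X$ and a constant vector $v$ put $h_X=X\cdot\curl X$ and $H^X_vf=v\cdot(X\times\nabla f)$. The product rule gives
\begin{equation}\label{eq:ident}
X\cdot\curl(fX)=h_Xf,\qquad X\cdot\curl(fv)=H^X_vf .
\end{equation}
Write $H_\alpha^X=H^X_{\mathbf e_\alpha}$, and $H^X_I=H^X_{\alpha_1}\cdots H^X_{\alpha_l}$ for $I=(\alpha_1,\dots,\alpha_l)$, $|I|=l$. With $n_0=2Q+1$, we measure nondegeneracy by the following variant of \cite[Definition 2.3]{SZ}:
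\[
\tau(X)^2=\sum_{1\le|I|\le n_0}\big(\sigma^{|I|+1}H^X_Ih_X\big)^2 .
\]
We omit $I=\emptyset$ because only the derivatives of $h_X$ are of size $\rho$. Indeed, each term of such a derivative contains either two first derivatives of $X$ or a higher derivative. Hence, if $|X|\le2$ and $[X,\rho]_k\le M_k$, then
\begin{equation}\label{eq:gradh}
\nabla h_X=O_\sigma(\rho/\sigma^2).
\end{equation}

\section{Global Short Field}\label{sec:short}

In this section $O_\eps$ refers to the constant weight $\eps$, and constants do not depend on $\eps$.

\begin{proposition}\label{prop:short}
Let $6/5<p<\infty$ and $X\in\mc M^p$. There are $\Gamma\in L^p(U)$ and, for small $\eps>0$, solenoidal fields $V_\eps\in C^\infty(\overline U;\R^3)$ with $\rho_\eps^2=1-|V_\eps|^2>0$ such that the following holds.
\begin{enumerate}
\item $V_\eps\to X$ in $W^{1,p}$, and $\rho_\eps\le\eps\Gamma$ almost everywhere.
\item $\eps DV_\eps=O_\eps(\rho_\eps)$ and $\rho_\eps=O_\eps(\rho_\eps)$.
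\item For almost every $x\in U$ and all $k,R$, the function
\[
\eta_{\eps,k}=\rho_\eps+\frac1{\rho_\eps}\Big(\sum_{j=2}^k\eps^j|D^jV_\eps|+\sum_{j=1}^k\eps^j|D^j\rho_\eps|\Big)
\]
satisfies $\sup_{B(x,R\eps)}\eta_{\eps,k}\to0$ as $\eps\to0$.
\end{enumerate}
\end{proposition}

We combine de Rham's regularization with the quadratic commutator estimate of \cite{CET,CDS}. The kernel has exponential tails, so that it dominates its own derivatives.

\begin{proof}
\textbf{Step 1: Reflection.} For a diffeomorphism $\Phi$ let $\Phi^\#Y=\adj(D\Phi)\,Y\circ\Phi$. This is the pull-back of the flux two-form, so it preserves divergence-free fields. Let $\Psi(x)=x-2tn$. Extend $X$ to $U'=\{t>-2t_0\}$ in two ways, by
\[
\widetilde X=(I-2n\otimes n)\,X\circ\Psi,\qquad\widehat X=-\Psi^\#X\qquad\text{for }t<0 .
\]
Then $\widetilde X\in W^{1,p}(U';\mathbb S^2)$, while $\widehat X$ is divergence-free and $\Psi^\#\widehat X=-\widehat X$ for $|t|<2t_0$. Since $D\Psi=I-2n\otimes n-2tD^2t$, we have
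\[
\widehat X=(I+t_-\mathsf A)\widetilde X,\qquad t_-=\max\{-t,0\}.
\]
Here $\mathsf A$ is a smooth symmetric matrix field with eigenvector $n$. After multiplication by $\chi_0$ it is defined on all of $U'$.

\textbf{Step 2: Averaging.} The map $\iota(x)=(x-\chi_0tn,\,t)$ embeds $U'$ in $\R^4$ and takes $\{|t|<2t_0\}$ onto $\p U\times(-2t_0,2t_0)$. Let $\pi$ be the nearest point projection onto $\iota(U')$ followed by $\iota^{-1}$. For $|z|\le r_1$, with $r_1$ small, $\Phi_z=\pi(\iota+z)$ is a diffeomorphism close to the identity on a neighborhood of $\overline U$. Near $\p U$ we have $\Psi\circ\Phi_z=\Phi_{\bar z}\circ\Psi$, where $\bar z=(z_1,z_2,z_3,-z_4)$. Let
\[
\varphi_\eps(z)=c_\eps\eps^{-4}\zeta(z)\exp\big(-\sqrt{1+|z|^2/\eps^2}\big),\qquad\int_{\R^4}\varphi_\eps=1,
\]
with a radial cutoff $\zeta\in C_c^\infty(B_{r_1})$ equal to $1$ on $B_{r_1/2}$. Then $\eps^j|D^j\varphi_\eps|\le C_j(\varphi_\eps+e^{-c/\eps})$. Define
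\[
u=\int\varphi_\eps(z)\,\widetilde X\circ\Phi_z\,dz,\qquad V^0=\int\varphi_\eps(z)\,\Phi_z^\#\widehat X\,dz,\qquad\omega^2=\eps^2+1-|u|^2 .
\]
Clearly $u\to X$ in $W^{1,p}(U)$ and $\ddiv V^0=0$. By symmetry $\Psi^\#V^0=-V^0$ near $\p U$, so $V^0$ is tangent.

Write $\langle f\rangle(x)=\int\varphi_\eps(y-\iota(x))f(x,y)\,dy$ and $\mu=\widetilde X\circ\pi$. Then
\[
u=\langle\mu\rangle,\qquad V^0=\big\langle J\,(I+(y_4)_-\mathsf A\circ\pi)\,\mu\big\rangle,\qquad J(x,y)=\adj\big(D\pi(y)D\iota(x)\big).
\]
In particular both fields are smooth. For any $f$,
\begin{equation}\label{eq:cov}
\langle f\mu\rangle-\langle f\rangle u=\frac12\iint\varphi_\eps(y-\iota(x))\varphi_\eps(y'-\iota(x))\big(f(x,y)-f(x,y')\big)\big(\mu(y)-\mu(y')\big)\,dy\,dy'.
\end{equation}
For $f=\mu^T$ the left side is $1-|u|^2=\langle|\mu-u(x)|^2\rangle$. Differentiating the kernels in \eqref{eq:cov} and in $u$, and absorbing $e^{-c/\eps}$ into $\eps^2$, we obtain
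\begin{equation}\label{eq:omega}
\omega^2=O_\eps(\omega^2),\qquad\eps Du=O_\eps(\omega).
\end{equation}
If $f$ and its $x$-derivatives are Lipschitz in $y$, then \eqref{eq:cov} is $O_\eps(\eps\omega)$ by Cauchy--Schwarz. Moreover $\langle J\rangle=I+O_\eps(\eps^2)$, because $J(x,\iota(x))=I$ and $\varphi_\eps$ is even. Since $(y_4)_-\le|y-\iota(x)|$ for $x\in\overline U$, it follows that
\begin{equation}\label{eq:V0}
V^0=u+g(t)\,\mathsf Au+O_\eps(\eps\omega),\qquad g(t)=\langle(y_4)_-\rangle=O_\eps\big(\eps e^{-t/(2\eps)}\big).
\end{equation}

\textbf{Step 3: The boundary layer.} We have to remove the term $g\mathsf Au$. First we claim that
\begin{equation}\label{eq:un}
|u\cdot n|\le Ce^{t/(2\eps)}\omega\qquad\text{for }0\le t<4t_0 .
\end{equation}
This is trivial for $t\ge r_1/4$. Otherwise consider the ball of radius $\eps$ about $\iota(x-tn)$. On it $\mu\cdot(n\circ\pi)$ is odd in $y_4$, $|n\circ\pi-n(x)|\le C\eps$, and $\varphi_\eps(\cdot-\iota(x))\ge c\eps^{-4}e^{-t/\eps}$. So $|u\cdot n|$ is at most $C\eps$ plus the mean of $|\mu-u(x)|$ over the ball, and \eqref{eq:un} follows by Cauchy--Schwarz.

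As $n$ is an eigenvector of $\mathsf A$, \eqref{eq:omega}--\eqref{eq:un} show that the normal part of $g\mathsf Au$ is $O_\eps(\eps\omega)$. For the tangential part put $G(t)=\int_0^tg=O_\eps(\eps^2)$. The potential $G\,\mathsf Au\times n$ vanishes on $\p U$, and its curl is $g\,n\times(\mathsf Au\times n)+O_\eps(\eps\omega)$. Hence
\[
V^1=V^0-\curl(G\,\mathsf Au\times n)=u+O_\eps(\eps\omega)
\]
is solenoidal, and $1-|V^1|^2\ge\omega^2/2-C\eps^2$. Set $V_\eps=(1-\Lambda\eps^2)V^1$ with a large constant $\Lambda$. Then $\rho_\eps\simeq\omega$, $\rho_\eps^2=O_\eps(\omega^2)$ and $V_\eps=u+O_\eps(\eps\omega)$. This proves (ii).

\textbf{Step 4: Pointwise behavior.} Extend $\widetilde X$ to $W^{1,p}(\R^3)$ and let $\Gamma_0^{6/5}$ be the maximal function of $|D\widetilde X|^{6/5}$. Then $\Gamma_0\in L^p$. At a Lebesgue point $x$, the Sobolev--Poincar\'e inequality and telescoping give $\int_{B(x,r)}|\widetilde X-X(x)|^2\le Cr^5\Gamma_0(x)^2$ for all $r$. Therefore
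\[
1-|u(x)|^2\le\langle|\mu-X(x)|^2\rangle\le C\eps^{-3}\int e^{-c|x'-x|/\eps}|\widetilde X(x')-X(x)|^2dx'\le C\eps^2\Gamma_0(x)^2.
\]
This gives (i), with $\Gamma=C(1+\Gamma_0)$.

At almost every $x\in U$ we have $\Gamma_0(x)<\infty$, and $X$ is differentiable in the $L^2$ sense \cite[Section 6.1]{EG}. Fix such a point. The maps $z\mapsto\eps^{-1}(\mu(\iota(x)+\eps z)-X(x))$ converge in $L^2_{\rm loc}$ to a linear map, and their $L^2$ norms on balls grow at most polynomially in the radius, uniformly in $\eps$. Evaluate all fields at $x+\eps\xi$. Then $\eps^{-1}(u-X(x))\to DX(x)\xi$, smoothly in $\xi$ by \eqref{eq:omega}. The covariance of two linear maps does not change when the kernel is translated. Hence
\[
\eps^{-2}(1-|u|^2),\qquad\eps^{-2}(\langle J\mu\rangle-\langle J\rangle u)
\]
have limits independent of $\xi$. So do $\eps^{-2}(\langle J\rangle-I)u$ and $\eps^{-2}G\curl(\mathsf Au\times n)$. The terms containing $(y_4)_-$ or $g$ are exponentially small. Thus $\eps^{-2}(V_\eps-u)$ tends to a constant. Consequently $\eps^{-1}(V_\eps-X(x))$ tends to a linear map and $\rho_\eps/\eps$ to a positive constant. By (ii) the convergence is in $C^\infty_{\rm loc}$ with respect to $\xi$, which proves (iii).
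\end{proof}

\section{Local Perturbations}\label{sec:pert}

In this section $\sigma$ is regular. The field $V$ need not be divergence-free.

\begin{lemma}[Step]\label{lem:step}
There is $C_0=C_0(U)$ with the following property. Let $V$ be tangent with $\frac1{32}\le|V|\le2$ and $\sigma|DV|\le1$, let $0\le a\le1$, and suppose $\|V\|_k+\|a\|_k\le M_k$ for all $k$. For $\lambda\ge1$ put $\sigma'=\sigma/\lambda$. There is a solenoidal $w$, supported in $\supp a$, such that $X=V+w$ satisfies:
\begin{enumerate}
\item $w=O_{\sigma'}(1)$ and $\big||X|^2-|V|^2-a^2\big|\le C_0a^3+C/\lambda$.
\item If also $a>0$ and $[V,a]_k\le M_k$, then, with $\tau$ computed for the weight $\sigma'$,
\[
w=O_{\sigma'}(a),\quad|X|^2-|V|^2-a^2=O_{\sigma'}\Big(a^3+\frac{a^2}\lambda\Big),\quad\tau(X)\ge a\Big(\frac1{C_0}-Ca-\frac C\lambda\Big).
\]
\end{enumerate}
All constants are controlled and independent of $\lambda$.
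\end{lemma}

\begin{proof}
\textbf{Step 1: Phases.} If $B_i$ meets $\p U$, let $\varphi_i=4^{q(i)}t/\sigma(x_i)$. Otherwise let $\varphi_i=4^{q(i)}e\cdot x/\sigma(x_i)$ with a unit vector $e\perp V(x_i)$. For a function $\psi$ write $\zeta_\psi=V\times\sigma\nabla\psi$, and put $\zeta_i=\zeta_{\varphi_i}$. The oscillations of $V$, $\nabla t$ and $\sigma/\sigma(x_i)$ on $B_i\cap\overline U$ are at most $C(U)r_0$, and $V$ is tangent. So for small $r_0$ there are constant unit vectors $v_i$ such that on $B_i\cap\overline U$
\begin{equation}\label{eq:zeta}
0.9\le\frac{|\zeta_i|}{4^{q(i)}|V|}\le1.1,\qquad v_i\cdot\zeta_i\ge\tfrac12|\zeta_i| .
\end{equation}
In particular there are no quadratic resonances: $|\zeta_\psi|\ge|V|$ for $\psi=2\varphi_i$ on $B_i$, and for $\psi=\varphi_i\pm\varphi_j$, $i\ne j$, on $B_i\cap B_j$.

\textbf{Step 2: The perturbation.} We record the errors in case (ii). In case (i) the same computation holds with every error that contains $1/\lambda$ replaced by $O_{\sigma'}(1/\lambda)$. Define
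\[
f_i=\frac{\sqrt2\,\chi_i\,a\,\sigma'^2}{(v_i\cdot\zeta_i)|\zeta_i|}\,(1-\cos\lambda\varphi_i),\qquad
w_1=\sum_i\curl\big(h_Vf_i\,v_i-(H^V_{v_i}f_i)\,V\big).
\]
By \eqref{eq:ident} and \eqref{eq:gradh},
\begin{equation}\label{eq:linear}
V\cdot w_1=\sum_if_i\,H^V_{v_i}h_V=O_{\sigma'}(a^2/\lambda^2).
\end{equation}
Thus no error linear in $a$ appears. A derivative which does not fall on a sine or cosine gains a factor $1/\lambda$, and $\sigma H^V_{v_i}\varphi_i=v_i\cdot\zeta_i$. Hence
\begin{equation}\label{eq:w1}
w_1=\sqrt2\,a\sum_i\chi_i\cos(\lambda\varphi_i)\frac{\zeta_i}{|\zeta_i|}+O_{\sigma'}(a/\lambda).
\end{equation}
Squaring gives $|w_1|^2=a^2+a^2\sum_\psi c_\psi\cos\lambda\psi+O_{\sigma'}(a^2/\lambda)$. The sum runs over $\psi=2\varphi_i$, with $c_\psi=\chi_i^2$, and over $\psi=\varphi_i\pm\varphi_j$, $i<j$, with $c_\psi=2\chi_i\chi_j\,\zeta_i\cdot\zeta_j/(|\zeta_i||\zeta_j|)$. Put
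\[
w_2=-\sum_\psi\curl\Big(\sigma'a^2c_\psi\sin(\lambda\psi)\frac{\zeta_\psi}{2|\zeta_\psi|^2}\Big),\qquad w=w_1+w_2 .
\]
Then $w_2=O_{\sigma'}(a^2)$ and $2V\cdot w_2=-a^2\sum c_\psi\cos\lambda\psi+O_{\sigma'}(a^2/\lambda)$. Together with \eqref{eq:linear},
\[
|X|^2-|V|^2-a^2=2w_1\cdot w_2+|w_2|^2+O_{\sigma'}(a^2/\lambda).
\]
The leading terms of $w_1$ and $w_2$ are bounded by $C(U)a$ and $C(U)a^2$. This proves the estimates for $w$ and for the length. All phases present at a boundary point are multiples of $t$. So $f_i$, $\nabla f_i$ and $c_\psi\sin\lambda\psi$ vanish on $\p U$, and $w$ is solenoidal.

\textbf{Step 3: Nondegeneracy.} From \eqref{eq:w1},
\[
\sigma'(h_X-h_V)=-\sqrt2\,a\sum_i\chi_i|\zeta_i|\sin\lambda\varphi_i+O_{\sigma'}(a^2+a/\lambda).
\]
Also $\sigma'^2\nabla h_V=O_{\sigma'}(a/\lambda^2)$ and $\sigma'H^X_\alpha(\lambda\varphi_i)=\mathbf e_\alpha\cdot\zeta_i+O_{\sigma'}(a)$. At a fixed point $x$ consider the function $P(y)=\sum_i\chi_i|\zeta_i|\sin(\lambda\varphi_i+\zeta_i\cdot y)$ of $y\in\R^3$. For $1\le|I|\le n_0$ we obtain
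\[
\big|a^{-1}\sigma'^{|I|+1}H^X_Ih_X+\sqrt2\,\p_y^IP(0)\big|\le C(a+1/\lambda).
\]
For $l=1,\dots,Q$,
\[
\big((-\Delta)^lP,\ \nabla(-\Delta)^lP\big)(0)=\sum_i|\zeta_i|^{2l}\,\chi_i|\zeta_i|\,\big(\sin\lambda\varphi_i,\ \zeta_i\cos\lambda\varphi_i\big).
\]
At most $Q$ indices contribute. By \eqref{eq:zeta}, the Vandermonde matrix of the corresponding numbers $|\zeta_i|^2$ has an inverse bounded in terms of $Q$. Since $\sum\chi_i^2=1$, one of the derivatives $\p^I_yP(0)$ is at least $c(U)$ in modulus. This proves the bound for $\tau(X)$.
\end{proof}

\begin{lemma}[Stage]\label{lem:stage}
Let $V$ be tangent and $a\ge0$, with $|V|\ge\frac1{16}$, $|V|^2+a^2\le1$ and $\|V\|_k+\|a\|_k\le M_k$. For $0<\delta\le10^{-3}$ there is a solenoidal $w=O_\sigma(1)$, supported in $\supp a$, with $\big||V+w|^2-|V|^2-a^2\big|\le\delta$. For fixed $\delta$ the constants are controlled.
\end{lemma}

\begin{proof}
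Choose an integer $J$ with $C_0J^{-1/2}\le\delta/2$, and apply Lemma \ref{lem:step}(i) $J$ times with amplitude $a/\sqrt J$. Each time, first shrink the weight by a constant factor so that the current field satisfies $\sigma|DV|\le1$, and then choose $\lambda$ with $C/\lambda\le\delta/(2J)$. The accumulated error is at most $\delta$, so all intermediate fields have length in $[\frac1{32},2]$.
\end{proof}

\section{Nash--Moser Iteration}\label{sec:NM}

\begin{proposition}\label{prop:NM}
Let $\sigma$ be regular, let $X$ be tangent with $\frac12\le|X|\le2$, and let $0<\rho\le1$. Put $F_0=(|X|^2-1)/\rho^2$ and suppose that
\[
[X,\rho]_k+\|F_0\|_k+\sup_N\frac{\rho}{\tau(X)}\le M_k\qquad\text{for all }k.
\]
There is a controlled constant $C$ such that, if $\|F_0\|_0\le1/C$, then $|X+\rho u|=1$ for some $u$ with $\rho u$ solenoidal, $\|u\|_1\le1$ and $\|u\|_k<\infty$ for all $k$.
\end{proposition}

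No lower bound for $\rho$ is assumed. We first invert the linearized equation, including its boundary condition.

\begin{lemma}\label{lem:inverse}
In this setting there are an integer $m=m(U)\ge1$ and a controlled constant $C$ with the following property. If $\|u\|_m\le1/C$, there is a linear differential operator $T_u$ such that, for every function $f$,
\[
\rho\,T_uf\ \text{ is solenoidal},\qquad2(X+\rho u)\cdot T_uf=\rho f .
\]
If $\theta\ge1$ and $\|u\|_{m+k}+\|f\|_k\le C_k\theta^k$ for all $k$, with controlled $C_k$, then $\|T_uf\|_k\le C_k'\theta^{k+m}$ with controlled $C_k'$.
\end{lemma}

\begin{proof}
Write $Y=X+\rho u$, $h=h_Y$ and $H_\alpha=H_\alpha^Y$. The function $b=t/\sqrt{t^2+\sigma^2}$ is $O_\sigma(1)$ and vanishes on $\p U\setminus\Sigma$. Say that a function $g$ is \emph{reached} by a differential operator $K$ if
\[
Y\cdot\curl(b\,Kf)=gf\qquad\text{for all }f.
\]
By \eqref{eq:ident} the following rules hold.
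\begin{enumerate}[label=(\alph*)]
\item $bh$ is reached by $f\mapsto fY$.
\item Sums of reached functions are reached. If $g$ is reached by $K$, then $g'g$ is reached by $f\mapsto K(g'f)$.
\item If $bg$ is reached by $K$, then $H_\alpha(bg)$ is reached by $f\mapsto gf\mathbf e_\alpha-K(H_\alpha f)$.
\end{enumerate}
Since $b^{l+1}H_\alpha H_Ih=bH_\alpha(b^lH_Ih)-l(H_\alpha b)\,b^lH_Ih$, induction shows that $b^{|I|+1}H_Ih$ is reached by an operator $K_I$. Set
\[
g_I=\rho^{-1}\sigma^{|I|+1}H_Ih,\qquad D_1=\sum_{1\le|I|\le n_0}g_I^2,\qquad D_2=b^2+\sum_\alpha(\sigma H_\alpha b)^2 .
\]
By \eqref{eq:gradh} and $\rho=O_\sigma(\rho)$, the $g_I$ with $|I|\ge1$, as well as $D_1$ and $D_2$, are polynomials in the scaled derivatives $\sigma^jD^ju$ with coefficients $O_\sigma(1)$. For $u=0$, $D_1$ is bounded below by hypothesis. So is $D_2=b^2+|X\times\sigma\nabla b|^2$, because where $t/\sigma$ is small, $\sigma\nabla b$ is close to $n$ and $X\cdot n$ is small. Both bounds persist when $\|u\|_{n_0+1}$ is small.

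By (b), $\rho b^{n_0+1}$ is reached by
\begin{equation}\label{eq:Ktop}
f\mapsto\sum_{1\le|I|\le n_0}K_I\big(b^{n_0-|I|}\sigma^{|I|+1}g_If/D_1\big).
\end{equation}
Now we lower the power of $b$. If $\rho b^{l+1}$ is reached for some $l\ge0$, then by (b) and (c) so is
\[
(l+1)\rho b^l\,\sigma H_\alpha b=\sigma H_\alpha(\rho b^{l+1})-\frac{\sigma H_\alpha\rho}{\rho}\,\rho b^{l+1}.
\]
Hence $\rho b^lD_2$ is reached, and therefore $\rho b^l$. In the end $\rho$ is reached by an operator $K$. We set $T_uf=(2\rho)^{-1}\curl(b\,K(\rho f))$, which has the two required properties.

Say that an operator has size $s$ if it equals $s\sum_\gamma c_\gamma\sigma^{|\gamma|}D^\gamma$, where the $c_\gamma$ are polynomials in $1/D_1$, $1/D_2$ and the $\sigma^jD^ju$, with coefficients $O_\sigma(1)$. By construction $K_I$ has size $\sigma^{-|I|}$. So \eqref{eq:Ktop} has size $\sigma$, and lowering the power of $b$ preserves this. As $\rho=O_\sigma(\rho)$, the operator $T_u$ has size $1$. Let $m\ge n_0+1$ bound its order and the order of the derivatives of $u$ in its coefficients. The estimate then follows from the product rule.
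\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:NM}]
The linearization of $F(u)=(|X+\rho u|^2-1)/\rho^2$ has size $1/\rho$, so we cannot afford to smooth the corrections. Following Nash \cite{Na}, we smooth the error and the coefficients instead. Let $\theta_j=\theta_0^{(3/2)^j}$ for $j\ge-1$, $S_j=S_{\theta_j}$ and $u_0=0$, and define
\[
F_j=F(u_j),\qquad w_j=-T_{S_ju_j}S_jF_j,\qquad u_{j+1}=u_j+w_j .
\]
Then $\rho$ drops out of the recursion for the error:
\begin{equation}\label{eq:rec}
F_{j+1}=F_j-S_jF_j+2(u_j-S_ju_j)\cdot w_j+|w_j|^2 .
\end{equation}
Put $e_j=\|F_j\|_0$. As long as $\|u_j\|_m$ is small, \eqref{eq:smooth} and Lemma \ref{lem:inverse} show that $w_j$ is defined and
\begin{equation}\label{eq:wj}
\|w_j\|_k\le C_k\theta_j^{k+m}e_j\qquad\text{for all }k.
\end{equation}

We prove by induction that $e_j\le\theta_j^{-5m}$ if $\theta_0$ is a large controlled constant. For $j=0$ this is the smallness assumption. Suppose it holds up to $j$. Summing \eqref{eq:wj} over the earlier indices gives $\|u_j\|_m\le C\theta_0^{-3m}$, so $w_j$ is defined. It also gives $\|u_j\|_k\le C_k\theta_{j-1}^k$. By \eqref{eq:rec} we have $\|F_{i+1}-F_i\|_k\le C_k\theta_i^{k-m}$ for $i<j$, and hence $\|F_j\|_k\le C_k\theta_{j-1}^k$. These constants are independent of $j$ and $\theta_0$. Since $\theta_{j-1}/\theta_j=\theta_j^{-1/3}$, \eqref{eq:rec} and \eqref{eq:smooth} yield
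\begin{equation}\label{eq:ej}
e_{j+1}\le C_k\theta_j^{-k/3}+C\theta_j^{2m}e_j^2\qquad\text{for all }k.
\end{equation}
With $k=24m$ we get $e_{j+1}\le C\theta_j^{-8m}\le\theta_{j+1}^{-5m}$ for large $\theta_0$. This closes the induction.

If $e_j=O(\theta_j^{-s})$ with $s\ge5m$, then \eqref{eq:ej} improves the exponent to $\frac43(s-m)\ge\frac{16}{15}s$. So $e_j$ decays faster than any power of $\theta_j$. By \eqref{eq:wj}, $u_j$ converges in every norm $\|\cdot\|_k$, and the limit has the stated properties.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:correct}]
We may assume that $\sigma$ is regular.

\textbf{Step 1: Small defect.} Suppose that $\rho\le\rho_0$, where $\rho_0\le1/10$ will depend only on $U$. Shrinking $\sigma$ by a controlled factor, we arrange $[V,\rho]_{k_1}\le1$ for a large $k_1=k_1(U)$. Apply Lemma \ref{lem:step}(ii) with $a=\rho$ and $\lambda=1/\rho_0$. With respect to $\sigma'$, the field $X_*=V+w$ satisfies
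\[
[X_*,\rho]_k\le C_k,\qquad\big\|(|X_*|^2-1)/\rho^2\big\|_k\le C_k\rho_0,\qquad\tau(X_*)\ge(C_0^{-1}-C\rho_0)\rho,
\]
with constants independent of $\rho_0$. The smallness threshold in Proposition \ref{prop:NM} involves a fixed finite number of these constants. If $k_1$ is large enough, they depend only on $U$. Hence that proposition applies for a suitable $\rho_0=\rho_0(U)$, and $X=V+w+\rho u$ is the required field.

\textbf{Step 2: Reduction to small defect.} Let $\beta$ be a cutoff equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,1]$. Apply Lemma \ref{lem:stage} to $Z$, with $a=\frac12\beta(|V|)$ and $\delta=10^{-3}$, and add the resulting perturbation to $V$: put $V'=V+w$. Where $|V|\le\frac14$ we have $\frac12\le|Z+w|\le0.63$ and $|V'-(Z+w)|\le\frac18$. Where $|V|\ge\frac14$ we have $V'=Z+w$. It follows that $\frac15\le|V'|\le\frac45$ on $\{|V|\le\frac12\}$, and $V'=V$ elsewhere.

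Next let $\Delta=1-|V'|^2$, and let $\beta_1$ be a cutoff equal to $0$ below $\rho_0^2/3$ and to $1$ above $\rho_0^2/2$. Apply Lemma \ref{lem:stage} to $V'$ with
\[
a=\beta_1(\Delta)\sqrt{\Delta-\rho_0^2/4},\qquad\delta=\rho_0^2/10,
\]
and call the resulting solenoidal field $V''$. On the open set $\{\Delta<\rho_0^2/3\}$ we have $V''=V$. On its complement $\rho^2\ge\rho_0^2/3$ and $\rho_0^2/8\le1-|V''|^2\le\rho_0^2$, and $V''=O_\sigma(1)$. So $V''-V=O_\sigma(\rho)$, and $V''$ satisfies the hypotheses of Step 1, with controlled constants and with $1-|V''|^2\le3\rho^2$. Step 1 applied to $V''$ gives $X$. The final constant is controlled, and this defines $k_0$.
\end{proof}

\section{Proof of the density theorem}\label{sec:density}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $X\in\mc M^p$, fix $R\ge2$, and let $V=V_\eps$ and $\rho=\rho_\eps$ be as in Proposition \ref{prop:short}, with $R\eps\le1$. The constants $C$ below are independent of $R$ and $\eps$.

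\textbf{Step 1: The scale.} Define
\[
E=\{\eta_{\eps,k_0}\ge R^{-k_0}\},\qquad\sigma_0=\min\{R\eps,\ \eps+\dist(\cdot,E)\}.
\]
With respect to $\sigma_0$ we have $[V,\rho]_{k_0}\le C$. On $E$ this follows from Proposition \ref{prop:short}(ii), since $\sigma_0=\eps$ there. Off $E$ it follows from the definition of $E$ and from $\sigma_0^2|DV|^2\le CR^2\rho^2\le C\rho$. By Proposition \ref{prop:short}(iii), for almost every $x$ we have $\sigma_0(x)=R\eps$ once $\eps$ is small. As $\rho/\sigma_0\le\Gamma\eps/\sigma_0\le\Gamma$, dominated convergence gives
\begin{equation}\label{eq:sigma0}
\limsup_{\eps\to0}\int_U(\rho/\sigma_0)^p\le R^{-p}\int_U\Gamma^p .
\end{equation}

\textbf{Step 2: The singular points.} Let $D_0=\{|V|<\frac18\}$ and $D=\{|V|\le\frac14\}$. On $D$ we have $\rho\ge\frac12$. Hence $D\subset E$, and
\begin{equation}\label{eq:D}
|D|\le(2\eps)^p\int_{\{\Gamma\ge1/(2\eps)\}}\Gamma^p=o(\eps^p).
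\end{equation}
Since $|DV|\le C/\eps$, the set $D$ contains $B(x,c\eps)\cap U$ for every $x\in D_0$. If $p\ge3$, this forces $D_0=\emptyset$ for small $\eps$, and we go to Step 3 with $\sigma=\sigma_0$ and $Z=V$.

For $p<3$ we adapt the averaging argument of \cite{HKL}. Put
\[
b=\frac t{\sqrt{t^2+\eps^2}},\qquad T=I-\chi_0(1-b)\,n\otimes n,\qquad V_a=V-\beta(|V|)\,Ta .
\]
Here $a\in\R^3$, $|a|<\frac1{100}$, and $\beta$ is a cutoff equal to $1$ on $[0,\frac18]$ and to $0$ on $[\frac14,1]$. The field $V_a$ is tangent, and $|V_a|\ge\frac1{10}$ off $D_0$. The eigenvalues of $T$ are $1$, $1$ and a number in $[b,1]$. Using $|v|^{-p}\le|v_1v_2v_3|^{-p/3}$ in an eigenbasis, we get
\[
\int_{|a|<1/100}\int_{D_0}|V_a|^{-p}\,dx\,da\le C\int_{D_0}b^{-p/3}\le C|D| .
\]
For the last inequality, cover $D_0$ with bounded overlap by sets $B(x,c\eps)\cap U$, $x\in D_0$. On each of them $b^{-p/3}$ has bounded mean. So $\int_{D_0}|V_a|^{-p}\le C|D|$ for a set of $a$ of positive measure.

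Because $V$ is tangent, $T^{-1}V$ is smooth on $\overline U$. By Sard's theorem and its parametric form, we can choose $a$ in the above set so that it is a regular value of $T^{-1}V$, lies outside the null set $(T^{-1}V)(\p U)$, and makes the zeros of the tangent field $V-Ta$ on the surface $\p U$ nondegenerate. At such a boundary zero $T^{-1}V-a$ is a nonzero multiple of $n$, so $\p_n(V_a\cdot n)\ne0$. Thus $DV_a$ is invertible at every zero of $V_a$ in $\overline U$. The zero set $\Sigma$ is therefore finite, and $|V_a|/d_\Sigma$ has a positive lower bound. Define
\[
\sigma=\sigma_0|V_a|,\qquad Z=\gamma(|V_a|)\frac{V_a}{|V_a|},
\]
where $\gamma$ is smooth and nondecreasing, $\gamma=\frac1{16}$ near $0$, and $\gamma(s)=s$ for $s\ge\frac1{10}$. Then \eqref{eq:Z} holds. Since $\sigma_0=\eps$ on $D$, we have $\sigma_0^j|D^jV_a|\le C$ for $j\le k_0$. Hence, with respect to $\sigma\le\sigma_0$,
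\[
\|\sigma\|_{W^{1,\infty}}+[V,\rho]_{k_0}+\|Z\|_{k_0}\le C,
\]
and the corresponding quantities of higher order are finite. By \eqref{eq:D},
\[
\int_U(\rho/\sigma)^p\le10^p\int_U(\rho/\sigma_0)^p+\eps^{-p}\int_{D_0}|V_a|^{-p}=10^p\int_U(\rho/\sigma_0)^p+o(1).
\]

\textbf{Step 3: Conclusion.} Proposition \ref{prop:correct} gives $X_{\eps,R}\in\mc R$, smooth on $\overline U$ if $p\ge3$, with $\|X_{\eps,R}-V_\eps\|_{W^{1,p}}\le C\|\rho/\sigma\|_{L^p}$. By \eqref{eq:sigma0} and Proposition \ref{prop:short}(i),
\[
\limsup_{\eps\to0}\|X_{\eps,R}-X\|_{W^{1,p}}\le CR^{-1}\|\Gamma\|_{L^p}.
\]
Letting $R\to\infty$ completes the proof.
\end{proof}

\section{Moving Singularities to the Boundary}\label{sec:relax}

We need constrained versions of two operations from \cite{BCL,BZ,B90}: inserting a dipole, and removing a singularity of degree zero. In view of \eqref{eq:rigid}, we allow both to change the field slightly in the whole body.

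\begin{lemma}\label{lem:dipole}
Let $X\in\mc R$ satisfy \eqref{eq:R}, and let $P_-,P_+\in\Sigma$ be distinct. Suppose that the open segment between them lies in $U\setminus\Sigma$ and is normal to $\p U$ at any endpoint on $\p U$. For every $\delta>0$ there is $X'\in\mc R$, with the same $\Sigma$, such that
\begin{gather*}
\|X'-X\|_{L^2}\le\delta,\qquad\mc E(X')\le\mc E(X)+8\pi|P_+-P_-|+\delta,\\
\ddiv\mc J(X')=\ddiv\mc J(X)+4\pi(\delta_{P_+}-\delta_{P_-})\quad\text{in }U.
\end{gather*}
\end{lemma}

\begin{proof}
Choose Euclidean coordinates $(y,z)\in\R^2\times\R$ in which the segment is $\{0\}\times(0,\ell)$, and let $d(z)=z(\ell-z)/\ell$. We first build a profile in a rescaled variable $Y\in\R^2$, with polar coordinates $(r,\phi)$ and $\xi=\log r$.

\textbf{Step 1: Core and homotopy.} The field
\[
S(Y)=\pm\big(\sin\vartheta(r)\,e_\phi+\cos\vartheta(r)\,\mathbf e_3\big)
\]
is divergence-free for any $\vartheta$. For $\vartheta=\pi-2\arctan(r/r_2)$ it is smooth and conformal, with energy $8\pi$. Cut $\vartheta$ off so that it vanishes for $r\ge1$, and fix $r_2$ so small that $\int|DS|^2\le8\pi+\delta/(2\ell)$. The two signs give the two degrees $\pm1$. We choose the sign at the end.

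There is a smooth $G:\R\times(0,\ell)\to\mathbb S^2$, with all derivatives $\p_u^i(d\p_z)^jG$ bounded, such that
\[
G(u,z)=\pm\mathbf e_3\ \text{ for }u\le0,\qquad G(u,z)=X(0,z)\ \text{ for }u\ge1 .
\]
Indeed, in the variable $\int dz/d$ the curve $X(0,z)$ has bounded derivatives. Join it to $\pm\mathbf e_3$ by geodesics at the integer values of this variable. The resulting loops have bounded length, so each omits a cap of fixed radius and can be filled with bounded Lipschitz constant. Then mollify, interpolate to the prescribed values near $u=0,1$, and project to $\mathbb S^2$.

We may also assume that $\{G_3=0\}$ is a null set in $(0,1)\times(0,\ell)$. To achieve this, rotate $G(u,z)$ by the rotation vector $\zeta(u)v$, where the cutoff $\zeta$ is positive exactly on $(0,1)$. By Fubini's theorem almost every $v\in\R^3$ works. From now on constants may depend on $X$, $S$ and $G$. They depend on the small parameter $\alpha$ below only where this is indicated.

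\textbf{Step 2: The profile.} For any curve $c(\xi)\in\R^3$, the field $c+(\p_\xi c\cdot e_\phi)e_\phi$ has zero divergence in $Y$. Put $\gamma=G(\alpha\xi,z)$ and
\[
W_0=S\ \text{ for }r\le1,\qquad W_0=\gamma+(\p_\xi\gamma\cdot e_\phi)e_\phi\ \text{ for }r\ge1 .
\]
Then $|W_0|^2-1$ is $O(\alpha)$ and vanishes unless $0<\xi<1/\alpha$. In this step, bounds in $O$ notation include all derivatives in $\xi$ and $\phi$. As in \cite{AHA}, one component does not enter the divergence, and we use it to restore the length away from the equator. Let $\theta=\alpha^{1/4}$, and let $\beta$ be a cutoff equal to $1$ on $[-\frac12,\frac12]$ and supported in $[-1,1]$. Define
\[
W_1=W_0+\big(1-\beta(\gamma_3/\theta)\big)\kappa\,\mathbf e_3,\qquad\kappa=\gamma_3\Big(\sqrt{1+(1-|W_0|^2)/\gamma_3^2}-1\Big).
\]
On $\{|\gamma_3|\ge\theta/2\}$ we have $\kappa=O(\alpha^{3/4})$. Hence
\[
|W_1|^2-1=\beta\,(|W_0|^2-1)-\beta(1-\beta)\kappa^2=O(\alpha),
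\]
and this function is supported in $I=\{0\le\xi\le1/\alpha,\ |\gamma_3|\le\theta\}$.

We now shorten the profile, mainly near $I$. Let $\xi_*(\xi)$ be smooth, constant for $\xi\le0$ and equal to $\xi$ for $\xi\ge1$, with $0\le\xi_*'\le1$. Set
\[
f(\xi,z)=\Lambda\int_0^{1/\alpha}\frac{\alpha\,\beta\big(G_3(\alpha\xi',z)/(4\theta)\big)+\alpha^{3/2}}{\cosh((\xi_*-\xi')/4)}\,d\xi'.
\]
Then $|\p_\xi f|\le f/4$, $|\p_\xi^jf|\le C_jf$, $f\le C\alpha$ and $f\le C_\alpha r^{-1/4}$. Moreover $f\ge c\alpha^{3/2}$ for $\xi\le1/\alpha$, and $f\ge c\Lambda\alpha$ on $I$. Fix $\Lambda$ so that $\big||W_1|^2-1\big|\le f/4$. The profile
\[
W=W_1-fW_0-(\p_\xi f)(\gamma\cdot e_\phi)e_\phi
\]
is smooth and has zero divergence in $Y$, as one sees by taking $c=f\gamma$ above. It satisfies
\[
1-|W|^2=1-|W_1|^2+2f+2(\p_\xi f)(\gamma\cdot e_\phi)^2+O(\alpha^{3/4}f).
\]
Thus, for small $\alpha$ and $j\ge1$,
\begin{equation}\label{eq:profile}
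\begin{gathered}
f\le1-|W|^2\le3f,\qquad(1+r)^j\big|D_Y^j|W|^2\big|\le C_jf,\\
|D^j_YW|\le C_j\ \text{ for }r\le1,\qquad r^j|D_Y^jW|\le C_j\big(\alpha^{3/4}\mathbf 1_{\{\xi\le1/\alpha\}}+f\big)\le C_j\sqrt f\ \text{ for }r\ge1 .
\end{gathered}
\end{equation}
Since $\{G_3=0\}$ is null, the total defect is small:
\begin{equation}\label{eq:fsmall}
\int_0^\ell\!\!\int_0^\infty f\,d\xi\,dz\le C\big|\{0<u<1,\ |G_3|\le4\theta\}\big|+C\alpha^{1/2}\to0\qquad\text{as }\alpha\to0 .
\end{equation}

\textbf{Step 3: The tube.} Fix $\alpha$, and let $s>0$ be small depending on $\alpha$. The field $W-X(0,z)$ is $O(r^{-1/4})$ at infinity, with the corresponding bounds on derivatives. The Poincar\'e lemma in $Y$ gives $B(Y,z)\in\R^3$ with
\[
\curl_YB=W-X(0,z),\qquad|D_Y^j(d\p_z)^iB|\le C_{\alpha,i,j}(1+r)^{3/4-j}.
\]
Substitute $Y=y/(s\,d(z))$. Consider the tube $\mc T=\{r\le s^{-1/2}\}$, its core $\mc C=\{r\le1\}$, and $\sigma_1=sd\,(1+r)$. For small $s$ we have $\mc T\subset U\setminus\Sigma$, and in $\mc T$ we have $d_\Sigma\simeq d$ and $\sigma_1\le2\sqrt s\,d$. Define
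\[
\widetilde V=X+\curl\big(\beta(\sqrt s\,r)\,sd\,B\big),\qquad V=(1-\eta)\widetilde V,\qquad\eta=s^{1/10}.
\]
These fields are solenoidal, and $\widetilde V=X$ outside $\mc T$. In $\mc T$, with constants depending on $\alpha$,
\begin{equation}\label{eq:tube}
\widetilde V=W+O_{\sigma_1}(s^{1/8}),\qquad\sigma_1\p_zW=O_{\sigma_1}(\sqrt s).
\end{equation}
Indeed, $X-X(0,z)=O_{\sigma_1}(\sqrt s)$, the $z$-derivative of the potential is $O_{\sigma_1}(s^{5/8})$, and the cutoff acts only where $r^{-1/4}\simeq s^{1/8}$. As $s^{1/8}\ll\eta$, the defect $\rho^2=1-|V|^2$ is comparable to $\eta+f\mathbf 1_{\mc T}$. Take the weight
\[
\sigma=\min\big\{\eta^{1/4}d_\Sigma,\ \dist(\cdot,\mc C)+\alpha^{3/8}s\,d_\Sigma\big\}.
\]
In $\mc T$ we have $\sigma\simeq sd\,((r-1)_++\alpha^{3/8})$. Then $[V,\rho]_{k_0}\le C$, with $C$ independent of $\alpha$ and $s$. Outside $\mc T$ this follows from \eqref{eq:R} and $\sigma\le\eta^{1/4}d_\Sigma$. In $\mc T$ it follows from \eqref{eq:profile} and \eqref{eq:tube}, using in the core that $(\sigma/\sigma_1)^2\le C\alpha^{3/4}\le C\rho$. The quantities of higher order are finite. Proposition \ref{prop:correct}, with $Z=V$, gives $X'\in\mc R$.

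\textbf{Step 4: Energy and degrees.} Integrating over cross sections,
\[
\int_U\frac{\rho^2}{\sigma^2}\le C\eta^{1/2}+C_\alpha\eta\log\frac1s+C\alpha^{1/4}+C\int_0^\ell\!\!\int_0^\infty f\,d\xi\,dz .
\]
The first two terms bound $\int_U\eta/\sigma^2$, and the last two bound $\int f/\sigma^2$ over $\{r\le2\}$ and over the rest of $\mc T$. By \eqref{eq:fsmall}, $\|X'-V\|_{H^1}\to0$ if first $s\to0$ and then $\alpha\to0$. Clearly $V\to X$ in $L^2$. Since $\int_{\mc T}\sigma_1^{-2}\le C\log(1/s)$, \eqref{eq:tube} and \eqref{eq:profile} give
\[
\limsup_{s\to0}\mc E(V)\le\mc E(X)+\int_0^\ell\!\!\int_{\R^2}|D_YW|^2\le\mc E(X)+8\pi\ell+\frac\delta2+C\int_0^\ell\!\!\int_0^\infty f\,d\xi\,dz .
\]
This proves both inequalities.

Finally, $|X'-V|\le C\sqrt\alpha$. Enclose an interior endpoint in a small cylinder coaxial with the segment, so that $\mc T$ crosses its boundary in a disc $\{z=z_0\}$. On this boundary $X'$ is uniformly close to $X$ outside $\mc T$, to $S$ in $\mc C$, and to $G(\alpha\xi,z_0)$ in between. The last map takes values in a curve and covers no area. So the degree changes by $\deg S$ at one endpoint and by $-\deg S$ at the other. It does not change at the remaining points of $\Sigma\cap U$. The appropriate sign in Step 1 gives the claim.
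\end{proof}

\begin{lemma}\label{lem:zero}
Let $X\in\mc R$ satisfy \eqref{eq:R}, and let $P\in\Sigma\cap U$ have degree zero. Then $X$ is a strong $H^1$ limit of fields in $\mc R$ which satisfy \eqref{eq:R} with $\Sigma\setminus\{P\}$ and have the same degrees at the other interior points.
\end{lemma}

\begin{proof}
Let $P=0$ and $r=|x|$, and fix a ball $B_{2r_3}\subset U$ on which $d_\Sigma=r$. There the potential $A(x)=\int_0^1uX(ux)\times x\,du$ satisfies $\curl A=X$, $|A|\le r/2$ and $A=O_r(r)$. Choose a smooth $f_0>0$ with
\[
f_0=1\ \text{ on }[0,1],\qquad0\le-rf_0'\le f_0/100,\qquad f_0=cr^{-1/100}\ \text{ for }r\ge2 .
\]
For small $s$ put $f=f_0(r/s)$ and $\eta=s^{1/200}$. With a cutoff $\zeta\in C_c^\infty(B_{2r_3})$ equal to $1$ on $B_{r_3}$, let
\[
\widetilde V=X-\curl(\zeta fA),\qquad V=(1-\eta)\widetilde V .
\]
Then $\widetilde V=0$ in $B_s$, and $|\widetilde V-(1-f)X|\le f/200$ in $B_{r_3}$. Outside $B_{r_3}$ the difference $\widetilde V-X$ and its derivatives are $O(s^{1/100})$. Hence $\rho^2=1-|V|^2\simeq f+\eta$. With $\sigma_1=\min\{r+s,d_{\Sigma\setminus\{0\}}\}$ we have $V=O_{\sigma_1}(1)$ and $\rho=O_{\sigma_1}(\rho)$, uniformly in $s$. So the weight $\sigma=\sqrt\rho\,\sigma_1$ is uniformly Lipschitz, and $[V,\rho]_k\le C_k$.

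Along a sequence $s\to0$, the maps $X(s\,\cdot)$ converge smoothly on $\{\frac12\le r\le1\}$ to a map of degree zero. By Hopf's theorem we can therefore change $X$ in $B_s$ to a unit field $\overline X=O_{\sigma_1}(1)$ which is smooth at $0$. In $B_{r_3}$ we have $|V-(1-f)\overline X|\le\frac1{100}$. Let $\beta$ be a cutoff equal to $0$ below $\frac45$ and to $1$ above $\frac9{10}$. Then $Z=V+\frac1{10}\beta(f)\overline X$ satisfies \eqref{eq:Z} and $\|Z\|_k\le C_k$. Proposition \ref{prop:correct} gives $X_s\in\mc R$, smooth at $0$, with
\[
|X_s-X|\le C\rho,\qquad|D(X_s-X)|\le C\frac\rho\sigma+C\frac{f+\eta}{d_\Sigma}\le C\frac{\sqrt\rho}{d_\Sigma}.
\]
Since $\rho\to0$ uniformly away from $0$, we get $X_s\to X$ in $H^1$, and the other degrees are eventually unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:relax}]
The lower bound is the argument of \cite{BBC}. For $\zeta\in C_c^\infty(U)$ with $|\nabla\zeta|\le1$, the integrand of $\mc E(X)+2\int\mc J(X)\cdot\nabla\zeta$ is a nonnegative quadratic form in $DX$, with coefficients continuous in $x$ and $X$. So this functional is weakly lower semicontinuous, and so is its supremum over $\zeta$, which is $\mc E+8\pi L$. On $\mc R_\p$ we have $L=0$.

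For the upper bound it suffices to find, for each $\delta>0$, a field $X'\in\mc R_\p$ with
\[
\|X'-X\|_{L^2}\le\delta,\qquad\mc E(X')\le\mc E(X)+8\pi L(X)+\delta .
\]
The map $\mc J:\mc M\to L^1$ is strongly continuous, and hence so is $L$. By Theorem \ref{thm:density} we may therefore assume $X\in\mc R$. In this case the duality theorem of \cite{BCL} provides finitely many segments $[P_-^i,P_+^i]$, of total length $L(X)$, such that
\[
\ddiv\mc J(X)+4\pi\sum_i\big(\delta_{P^i_+}-\delta_{P^i_-}\big)=0\quad\text{in }U .
\]
Each segment either joins two singular points within $U$, or joins a singular point to a nearest point of $\p U$. Add the endpoints to $\Sigma$, and subdivide the segments at the points of $\Sigma$. Applying Lemma \ref{lem:dipole} to each piece in turn, we obtain a field all of whose interior singularities have degree zero. Lemma \ref{lem:zero} removes them one at a time. This gives $X'$.

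If $L(X)=0$, the resulting sequence converges weakly with convergence of the energies, and hence strongly. Conversely, $L$ vanishes on the strong closure of $\mc R_\p$ by continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ground}]
The set $\mc M$ is nonempty and sequentially weakly closed, so both minima over $\mc M$ exist. Theorems \ref{thm:density} and \ref{thm:relax} identify them with the infima over $\mc R$ and $\mc R_\p$, and $8\pi L\le\mc E$.

The passage to the limit $w\to0$ is standard, compare \cite{ABV}. Let $X_w$ minimize $E_w$. Fields in $\mc M$ have no stray field, so $E_w(X_w)\le w^2\min_{\mc M}\mc E$. Hence $\mc E(X_w)\le\min_{\mc M}\mc E$, and the stray fields tend to zero in $L^2$. Every weak limit point of $X_w$ thus lies in $\mc M$. By lower semicontinuity it minimizes $\mc E$, the energies converge, and the convergence is strong. Theorem \ref{thm:density} gives the last assertion.
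\end{proof}

{\small
\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{ABV} G.~Anzellotti, S.~Baldo, and A.~Visintin. Asymptotic behavior of the Landau--Lifshitz model of ferromagnetism. \emph{Appl. Math. Optim.}, 23:171--192, 1991.
\bibitem{AHA} A.~Arrott, B.~Heinrich, and A.~Aharoni. Point singularities and magnetization reversal in ideally soft ferromagnetic cylinders. \emph{IEEE Trans. Magn.}, 15:1228--1235, 1979.
\bibitem{BP} A.~A. Belavin and A.~M. Polyakov. Metastable states of two-dimensional isotropic ferromagnets. \emph{JETP Lett.}, 22:245--247, 1975.
\bibitem{B90} F.~Bethuel. A characterization of maps in $H^1(B^3,S^2)$ which can be approximated by smooth maps. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 7:269--286, 1990.
\bibitem{B91} F.~Bethuel. The approximation problem for Sobolev maps between two manifolds. \emph{Acta Math.}, 167:153--206, 1991.
\bibitem{BBC} F.~Bethuel, H.~Brezis, and J.-M. Coron. Relaxed energies for harmonic maps. In \emph{Variational Methods (Paris, 1988)}, pages 37--52. Birkh\"auser, 1990.
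\bibitem{BZ} F.~Bethuel and X.~Zheng. Density of smooth functions between two manifolds in Sobolev spaces. \emph{J. Funct. Anal.}, 80:60--75, 1988.
\bibitem{BCL} H.~Brezis, J.-M. Coron, and E.~H. Lieb. Harmonic maps with defects. \emph{Comm. Math. Phys.}, 107:649--705, 1986.
\bibitem{CET} P.~Constantin, W.~E, and E.~S. Titi. Onsager's conjecture on the energy conservation for solutions of Euler's equation. \emph{Comm. Math. Phys.}, 165:207--209, 1994.
\bibitem{CDS} S.~Conti, C.~De~Lellis, and L.~Sz\'ekelyhidi, Jr. $h$-principle and rigidity for $C^{1,\alpha}$ isometric embeddings. In \emph{Nonlinear Partial Differential Equations}, Abel Symp. 7, pages 83--116. Springer, 2012.
\bibitem{EG} L.~C. Evans and R.~F. Gariepy. \emph{Measure Theory and Fine Properties of Functions}. CRC Press, 1992.
\bibitem{Gr} M.~Gromov. \emph{Partial Differential Relations}. Springer, 1986.
\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, and F.-H. Lin. Stable defects of minimizers of constrained variational principles. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 5:297--322, 1988.
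\bibitem{HS} A.~Hubert and R.~Sch\"afer. \emph{Magnetic Domains}. Springer, 1998.
\bibitem{Ig} R.~Ignat. Two-dimensional unit-length vector fields of vanishing divergence. \emph{J. Funct. Anal.}, 262:3465--3494, 2012.
\bibitem{Na} J.~Nash. The imbedding problem for Riemannian manifolds. \emph{Ann. of Math.}, 63:20--63, 1956.
\bibitem{Pa} M.~R. Pakzad. On the Sobolev space of isometric immersions. \emph{J. Differential Geom.}, 66:47--69, 2004.
\bibitem{SU} R.~Schoen and K.~Uhlenbeck. Boundary regularity and the Dirichlet problem for harmonic maps. \emph{J. Differential Geom.}, 18:253--268, 1983.
\bibitem{SZ} L.~Sz\'ekelyhidi and D.~Ziener. Magnetic vector fields with isolated singularities. arXiv:2611.32243, 2026.
\end{thebibliography}
}
\end{document}
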